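\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Universality and an ordinal index for Fréchet Montel spaces}
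\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga, Corrêa and Ferenczi proved that the class of Fréchet Montel spaces is complete coanalytic, and that a separable Fréchet space containing all of them contains $c_0$ and every $\ell_p$. We show that such a space contains every separable Fréchet space. We also determine which classes of Montel spaces fit inside one Montel space. To do so, we attach a countable ordinal to each Montel space, the Schwartz spaces being those of index at most one. Every Montel space embeds into a Montel space with a Schauder basis and the same index. For each countable $\xi\geq1$, there is a Montel space of index $\xi+1$ containing all spaces of index at most $\xi$, and no space of index $\xi$ has this property. In particular, every analytic family of Montel spaces embeds into a single Montel space.
\end{abstract}

\maketitle

\section{Introduction}

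A Fréchet space is \emph{Montel} if its closed bounded subsets are compact. Every nuclear Fréchet space is Schwartz and every Schwartz Fréchet space is Montel, but the three classes behave differently with respect to isomorphic embeddings. By the theorem of T.~Komura and Y.~Komura \cite{KK}, one nuclear Fréchet space contains all the others. Moscatelli \cite{Mo} showed that no Schwartz Fréchet space does the same for its class (see also \cite{Be1}). The Montel case was settled only recently, by Braga, Corrêa and Ferenczi \cite{BCF}. They coded separable Fréchet spaces by the standard Borel space $\SF$ of closed subspaces of $C(\R)$, and proved that the set $\Mon\subseteq\SF$ of Montel spaces is complete coanalytic \cite[Theorem 4.28]{BCF}. They deduced that no Montel space contains all Montel spaces, and further that a separable Fréchet space containing all of them must contain $c_0$ and $\ell_p$ for every $p\in[1,\infty)$ \cite[Corollaries 4.31 and 4.36]{BCF}.

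The theory of reflexive Banach spaces suggests what a complete answer should look like. Szlenk \cite{Sz} proved that no separable reflexive space contains all the others. Bourgain \cite{Bou} then showed that a separable Banach space containing all of them contains every separable Banach space, and Bossard \cite{Bos} gave this a descriptive form. In the positive direction, Zippin \cite{Zi} embedded each separable reflexive space into a reflexive space with a basis. Dodos and Ferenczi \cite{DF} used this to prove that the class is \emph{strongly bounded} in the sense of \cite{AD}: each of its analytic subsets embeds into one of its members. Quantitative results in terms of the Szlenk index are found in \cite{OSZ,Ca}.

The goal of this article is to carry out the whole of this program for Montel spaces. We define an ordinal $\mu(X)$, the \emph{Montel index}, which is countable exactly when $X$ is Montel and is at most $1$ exactly when $X$ is Schwartz. Our results are the following.
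\begin{enumerate}
\item[I.] A separable Fréchet space which contains all Montel spaces with a basis contains all separable Fréchet spaces (Corollary \ref{CorBourgain}). This comes from a Borel map sending well-founded trees to Montel spaces and ill-founded trees to spaces containing $C(\R)$ (Theorem \ref{ThmReduction}).
\item[II.] Every nonzero Montel space embeds into a Montel space with a basis and the same index (Theorem \ref{ThmBasis}).
\item[III.] For $1\leq\xi<\omega_1$, there is a Montel space with a basis and index $\xi+1$ which contains all spaces of index at most $\xi$. No space of index at most $\xi$ contains them all (Theorem \ref{ThmUniversal}).
\item[IV.] A class of Montel spaces embeds into a single Montel space if and only if $\mu$ is bounded on it by a countable ordinal, if and only if it is contained, up to isomorphism, in an analytic subset of $\Mon$ (Theorem \ref{ThmSB}).
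\end{enumerate}
Item I strengthens the results of \cite{BCF} quoted above, and its conclusion cannot be improved. For $\xi=1$, item III recovers Moscatelli's theorem and adds that all Schwartz Fréchet spaces fit inside one Montel space. The closest predecessor of II that we know is Bellenot's theorem that a Schwartz Fréchet space embeds into one with an unconditional basis \cite{Be1}. The basis in II cannot be taken unconditional, since some Montel spaces embed into no Fréchet space with such a basis \cite{Be2}.

The proofs rest on two constructions. The first represents each functional on a Montel space $X$ as a limit of functionals drawn from prescribed finite sets. These sets are chosen so that the decompositions of functionals which express the Montel property of $X$ lift to the approximating sequences. The compactness argument used for this was suggested by work of Dierolf and Domański on Montel (LB)-spaces \cite{DD}, and we pass from finite dimensional blocks to a basis by Pełczyński's repetition device \cite{Pe}. The second construction places spaces with bases along the branches of a tree, as is customary for Banach spaces \cite{Sc,Bos,AD}. We weight the nodes so that a bounded set is, up to a small error, carried by a finitely branching subtree. These weights develop the idea in \cite{BCF} of reading the rows of a Köthe matrix as points of a non-$\sigma$-compact space.

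Section \ref{SecIndex} introduces the index, Section \ref{SecBasis} proves II, and Section \ref{SecUniv} proves I, III and IV. We end with two open problems.

\section{Notation and Background}

\subsection{Notation}
Scalars are real and $\N=\{1,2,\dots\}$. The first $n$ terms of a sequence $\sigma$ form the sequence $\sigma|n$, the length of a finite sequence $t$ is $|t|$, and $\cat$ denotes concatenation. Finite subsets of $\N$ are identified with increasing sequences, and $\max\emptyset=0$. We write $X\hookrightarrow Y$, and say that $Y$ \emph{contains} $X$, if $X$ is isomorphic to a subspace of $Y$. A \emph{basis} is a Schauder basis, possibly finite.

\subsection{Separable Fréchet spaces}
All Montel and Schwartz spaces below are Fréchet spaces. They are automatically separable \cite[Section 11.6]{Ja}. A \emph{neighborhood} is a closed absolutely convex neighborhood of zero, the whole space being allowed. A space is \emph{Schwartz} if for each neighborhood $V$ there is a neighborhood $U$ which, for every $\eps>0$, is covered by finitely many translates of $\eps V$. A \emph{grading} is an increasing sequence $(p_k)_k$ of pseudonorms generating the topology; its closed unit balls are denoted by $U_k$. Every separable Fréchet space embeds into $C(\R)$ \cite{MO}, so we call a space \emph{universal} if it contains $C(\R)$.

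\subsection{Descriptive set theory}
The set $\SF$ carries the Effros Borel structure, generated by the sets $\{X\mid X\cap O\neq\emptyset\}$ with $O\subseteq C(\R)$ open. There are Borel maps $S_i\colon\SF\to C(\R)$ such that $(S_i(X))_i$ is dense in $X$ for all $X$ \cite[Theorem 12.13]{Ke}. Isomorphism is an analytic relation on $\SF$ \cite[Lemma 3.8]{BCF} and inclusion is Borel, so $\hookrightarrow$ is analytic.

Let $\Tr$ be the Polish space of trees on $\N$ and $\WF$ the set of well-founded trees. For $t\in T\in\WF$, put $\hgt_T(t)=\sup\{\hgt_T(t\cat m)+1\mid t\cat m\in T\}$. The set $\WF$ is complete coanalytic, hence not analytic, and $T\mapsto\hgt_T(\emptyset)$ is bounded below $\omega_1$ on each analytic subset of $\WF$ \cite[Theorems 27.1 and 31.2]{Ke}.

\section{The Montel index}\label{SecIndex}

\subsection{Definition and complexity}
Let $V$ be a neighborhood in a Fréchet space $X$. A set $W\subseteq X$ is \emph{$V$-small} if there is $n\in\N$ such that, for all $x_1,\dots,x_n\in W$, we have $x_i-x_j\in V$ for some $i\neq j$. A $V$-small set is covered by finitely many translates of $V$, and a set so covered is $2V$-small.

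\begin{definition}
For neighborhoods $W$ and $V$ of $X$, we define the statement $\rho(W,V)\leq\alpha$ by recursion on the ordinal $\alpha$. For $\alpha=0$, it means that $W$ is $V$-small. For $\alpha>0$, it means that there is a neighborhood $U$, called a \emph{witness}, such that
\[\forall m\in\N,\ \exists\beta<\alpha,\quad\rho(W\cap mU,V)\leq\beta.\]
Let $\rho(W,V)$ be the least such $\alpha$, or $\infty$ if there is none. The \emph{Montel index} of $X$ is $\mu(X)=\sup_V\rho(X,V)$.
\end{definition}

The following facts are immediate by induction. Shrinking $W$ or enlarging $V$ does not increase $\rho(W,V)$, so a witness can be replaced by any smaller neighborhood. We have $\rho(cW,cV)=\rho(W,V)$ for $c>0$, so $\mu(X)=\sup_k\rho(X,U_k)$ for every grading. Intersecting all the sets with a closed subspace does not increase $\rho$, so
\begin{equation}\label{EqMono}
Y\hookrightarrow X\ \Rightarrow\ \mu(Y)\leq\mu(X).
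\end{equation}
Directly from the definitions, $\mu(X)\leq1$ if and only if $X$ is Schwartz, and $\mu(X)=0$ only if $X=\{0\}$.

\begin{prop}\label{PropIndex}
\leavevmode
\begin{enumerate}
\item A separable Fréchet space $X$ is Montel if and only if $\mu(X)<\omega_1$.
\item For each $\xi<\omega_1$, the set $\{X\in\SF\mid\mu(X)\leq\xi\}$ is Borel.
\item If $A\subseteq\Mon$ is analytic, then $\sup_{X\in A}\mu(X)<\omega_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cV$ be a countable base of neighborhoods of $C(\R)$ which contains $C(\R)$ and is closed under finite intersections and positive integer multiples. For $W,V\in\cV$ and $X\in\SF$, write $\rho_X(W,V)$ for $\rho(W\cap X,V\cap X)$, computed in $X$. The points $S_i(X)$ lying in the interior of $W$ are dense in $W\cap X$. As $V$ is closed, smallness can be tested on these points. So $\{X\mid\rho_X(W,V)=0\}$ is Borel. Witnesses can be taken from $\cV$, and (2) follows by induction.

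Fix a decreasing base $(V_k)_k$ in $\cV$. For $s\in\N^{<\N}$, let $W_s=\bigcap_{k\leq|s|}s(k)V_k$, with $W_\emptyset=C(\R)$. The formula
\[T(X)=\{\emptyset\}\cup\{j\cat s\mid\rho_X(W_s,V_j)>0\}\]
defines a Borel map $\SF\to\Tr$. If $j\cat\sigma$ is a branch of $T(X)$, we can choose $x_n\in W_{\sigma|n}\cap X$ with $x_n-x_i\notin\frac12V_j$ for all $i<n$. This sequence is bounded and has no convergent subsequence. Thus $T(X)$ is well founded when $X$ is Montel. In that case, induction with the witness $V_{|s|+1}$ gives $\rho_X(W_s,V_j)\leq\hgt_{T(X)}(j\cat s)+1$ for $j\cat s\in T(X)$. Hence $\mu(X)\leq\hgt_{T(X)}(\emptyset)$. This proves (3) and the forward implication of (1).

Conversely, suppose $\mu(X)<\omega_1$, and let $B\subseteq X$ be bounded. Given $V$, choose a neighborhood $W\supseteq B$ minimizing $\rho(W,V)$. If this minimum were positive, we could lower it by passing to $W\cap mU$, where $U$ is a witness and $B\subseteq mU$. So $B$ is $V$-small for all $V$, that is, totally bounded.
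\end{proof}

\subsection{Rankings}
We shall compute the index with witnesses taken from a grading in a fixed order. Let $\Fin$ be the set of nonempty finite subsets of $\N$. \emph{Throughout the paper}, an element of $\Fin$ is written as
\[F=\{m_0<\dots<m_d\},\quad\text{and}\quad k_a=m_{a-1}+1\ \text{ for }1\leq a\leq d.\]
Notice that $m_0<k_a\leq m_a$. The notation $F\cat m$ presupposes $m>m_d$. Given a graded space $X$, we let
\[B_F=\bigcap_{a=1}^dm_aU_{k_a}\quad\text{and}\quad W_F=\bigcap_{a=1}^d2^{m_a}U_{k_a},\]
both sets being $X$ when $d=0$.

\begin{definition}
Let $1\leq\xi<\omega_1$. A \emph{$\xi$-ranking} is a map $r\colon\Fin\to[0,\xi]$ which is positive on singletons and satisfies $r(F\cat m)<r(F)$ when $r(F)>0$, and $r(F\cat m)=0$ when $r(F)=0$.
\end{definition}

\begin{lemma}\label{LemmaUpper}
Let $X$ be a graded Fréchet space, $r$ a $\xi$-ranking and $C>0$. Suppose that, whenever $r(F)=0$, there is a finite dimensional subspace $L$ with $B_F\subseteq L+CU_{m_0}$. Then $\mu(X)\leq\xi$.
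\end{lemma}

\begin{proof}
Fix $j$ and put $V=2(C+1)U_j$. We show by induction on $r(F)$ that $\rho(B_F,V)\leq r(F)$ whenever $m_0=j$. If $r(F)=0$, then $d\geq1$ and $B_F\subseteq m_1U_j$. Hence $B_F\subseteq(L\cap(m_1+C)U_j)+CU_j$. As $L$ has finite dimension, $B_F$ is covered by finitely many translates of $(C+1)U_j$, so it is $V$-small. If $r(F)>0$, then $U_{m_d+1}$ is a witness, because $B_F\cap mU_{m_d+1}\subseteq B_{F\cat m'}$ for $m'>\max\{m,m_d\}$. Taking $F=\{j\}$ gives $\rho(X,U_j)=\rho(X,V)\leq\xi$.
\end{proof}

\begin{lemma}\label{LemmaNormal}
If $X\neq\{0\}$ and $\mu(X)\leq\xi<\omega_1$, then $X$ has a grading with $p_1\neq0$ for which $r(F)=\rho(W_F,U_{m_0})$ is a $\xi$-ranking.
\end{lemma}

\begin{proof}
Start with a grading $(p'_k)_k$ with $p'_1\neq0$, and let $p_1=p'_1$. Once $p_1,\dots,p_k$ are chosen, $r(F)\leq\xi$ is defined for the finitely many $F$ with $m_d=k$. Choose a continuous pseudonorm $p_{k+1}\geq\max\{p_k,p'_{k+1}\}$ whose unit ball is a witness for $\rho(W_F,U_{m_0})\leq r(F)$, for each such $F$ with $r(F)>0$. Since $W_{F\cat m}=W_F\cap2^mU_{k+1}$, the map $r$ decreases as required. It is positive on singletons because no $p_k$ is zero.
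\end{proof}

\section{Montel spaces with a basis}\label{SecBasis}

The main result of this section is the following.

\begin{theorem}\label{ThmBasis}
Every nonzero Montel space $X$ embeds into a Montel space $Y$ with a basis such that $\mu(Y)=\mu(X)$.
\end{theorem}

We first describe the spaces which will serve as $Y$.

\begin{definition}
A \emph{system} $q$ consists of integers $0=N_0<N_1<\cdots$ and pseudonorms $q_1\leq q_2\leq\cdots$ on $c_{00}$ such that restricting a vector to an interval does not increase any $q_k$, and $|y_i|\leq q_k(y)$ for $i\leq N_k$. The \emph{$n$th block} of $q$ is $I_n=(N_{n-1},N_n]$, and $Q_l$ is the projection which deletes the first $l-1$ blocks. We say that $q$ has the \emph{tail estimate at $F$} if
\begin{equation}\label{EqTail}
q_{m_0}(y)\leq16\sum_{a=1}^d2^{-m_a}q_{k_a}(y)
\end{equation}
for all $y$ vanishing on the first $m_d$ blocks. A \emph{$\xi$-system} is a system $q$ together with a $\xi$-ranking $r$ such that $q$ has the tail estimate at every $F$ with $r(F)=0$.
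\end{definition}

The completion $E(q)$ of $(c_{00},(q_k)_k)$ is a Fréchet space, and the unit vectors $(e_i)_i$ form a basis of it. The inequalities above extend to $E(q)$ by density. If $q$ has the tail estimate at $F$ and $y\in B_F$, then $q_{m_0}(Q_{m_d+1}y)\leq16\sum_mm2^{-m}=32$. So Lemma \ref{LemmaUpper} gives
\begin{equation}\label{EqSystemIndex}
\mu(E(q))\leq\xi\quad\text{for every $\xi$-system }(q,r).
\end{equation}

Theorem \ref{ThmBasis} will follow from the next proposition, in which $X$ need not be Montel.

\begin{prop}\label{PropEmbed}
Let $X$ be a separable Fréchet space with a grading $(p_k)_k$ such that $p_1\neq0$. Call $F$ \emph{good} if $W_F$ is $U_{m_0}$-small. Then there is a system $q$ which has the tail estimate at every good $F$ and satisfies $X\hookrightarrow E(q)$.
\end{prop}

The proof uses a lemma which says that small functionals can be decomposed into small pieces. All topological notions in $X^*$ refer to the weak$^*$ topology.

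\begin{lemma}\label{LemmaOpen}
For $a=1,\dots,d$, let $L_a\subseteq X^*$ be compact and absolutely convex, let $O_a\subseteq X^*$ be an open set containing $0$, and let $c_a>0$. Then there is an open set $O\ni0$ such that
\[O\cap\sum_ac_aL_a\subseteq\sum_ac_a(2L_a\cap O_a).\]
\end{lemma}

\begin{proof}
Let $L=\prod_aL_a$ and define $\Phi\colon L\to X^*$ by $\Phi(g)=\sum_ac_ag_a$. The set $G=L\cap(\Phi^{-1}(0)+\prod_aO_a)$ is open in $L$ and contains $\Phi^{-1}(0)$. So $\Phi(L\setminus G)$ is compact and omits $0$; let $O$ be its complement. If $\Phi(g)\in O$, then $g\in G$. Hence there is $h\in\Phi^{-1}(0)$ with $g_a-h_a\in2L_a\cap O_a$ for all $a$, and $\Phi(g)=\sum_ac_a(g_a-h_a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEmbed}]
Let $K_j\subseteq X^*$ be the polar of $U_j$, and let $(x_i)_i$ be dense in $X$. The sets $K_j$ are compact and increase with $j$. Since $p_1\neq0$, no singleton is good.

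\smallskip\noindent\emph{Step 1: rates of convergence.}
Let $F$ be good, and choose a finite set $A$ with $W_F\subseteq A+U_{m_0}$. If $f\in2K_{m_0}$ and $|f|\leq2$ on $A$, then $|f|\leq4$ on $W_F$. By the bipolar theorem, the polar of $W_F$ lies in the compact absolutely convex set $\sum_a2^{-m_a}K_{k_a}$. So every $f\in2K_{m_0}$ close enough to $0$ belongs to $\sum_a2^{-m_a}4K_{k_a}$.

Fix $n\in\N$ and put $O_n^j=X^*$ for $j>n$. For $j=n,n-1,\dots,1$, in this order, choose an absolutely convex open set $O_n^j\subseteq O_n^{j+1}$ containing $0$ such that:
\begin{enumerate}
\item[(a)] $|f(x_i)|\leq1/n$ for all $f\in O_n^j$ and $i\leq n$;
\item[(b)] for every good $F$ with $m_0=j$ and $m_d\leq n$,
\[2K_j\cap O_n^j\subseteq\sum_{a=1}^d2^{-m_a}\big(8K_{k_a}\cap O_n^{k_a}\big).\]
\end{enumerate}
This is possible by the previous paragraph and Lemma \ref{LemmaOpen}: only finitely many $F$ occur in (b), and each $O_n^{k_a}$ has already been chosen because $k_a>j$.

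\smallskip\noindent\emph{Step 2: finite nets.}
For good $F$ and $h\in X^*$, consider the compact, possibly empty, set of decompositions
\[D(F,h)=\Big\{(z_a)_a\in\prod_{a=1}^dK_{k_a}\ \Big|\ 16\sum_a2^{-m_a}z_a=h\Big\}.\]
Put $\Gamma_0^j=\{0\}$ for all $j$. For $n\geq1$, we choose finite sets $\Gamma_n^j\subseteq K_j$, increasing in $j$ and with $\Gamma_n^j=\Gamma_n^n$ for $j>n$, such that:
\begin{enumerate}
\item[(c)] $\Gamma_n^1$ contains a nonzero functional, and $K_j\subseteq\Gamma_n^j+O_n^j$ for all $j$;
\item[(d)] if $F$ is good, $m_d\leq n$ and $h\in\Gamma_n^{m_0}-\Gamma_{m_d}^{m_0}$, then for each $z\in D(F,h)$ there is $v\in D(F,h)$ with $v_a\in\Gamma_n^{k_a}$ and $v_a-z_a\in\frac12O_n^{k_a}$ for all $a$.
\end{enumerate}
The choice is made by induction on $n$ and, for fixed $n$, in the order $j=1,\dots,n$. Once $\Gamma_n^j$ is chosen, (d) involves finitely many pairs $(F,h)$ with $m_0=j$. For each of them, compactness gives a finite subset of $D(F,h)$ with the required approximation property. We put its $a$th coordinates into $\Gamma_n^{k_a}$ when that set is chosen, which happens later since $j<k_a\leq n$.

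Let $\cK_j$ be the set of sequences $g=(g_n)_{n\geq0}$ with $g_n\in\Gamma_n^j$ for which there is $g_\infty\in K_j$ satisfying
\[g_n-g_\infty\in O_n^j\quad\text{for all }n\geq1.\]
Then $\cK_j\subseteq\cK_{j+1}$. By (c), every element of $K_j$ is $g_\infty$ for some $g\in\cK_j$. By (a) and the equicontinuity of $K_j$, for each $x\in X$ we have $g_n(x)\to g_\infty(x)$ uniformly in $g\in\cK_j$.

\smallskip\noindent\emph{Step 3: the system and the embedding.}
Fix $n\geq1$ and let $G_n=\spn(\Gamma_n^n\cup\Gamma_{n-1}^n)$. Choose a basis $\phi_1,\dots,\phi_\ell$ of $G_n$ which contains a basis of each of the nested subspaces $G_n\cap\spn K_j$, $j\leq n$. If $h\in\Gamma_n^j-\Gamma_{n-1}^j$, all partial sums of the expansion of $h$ in this basis lie in $\spn K_j$. Choose $\nu\in\N$ so large that they lie in $(\nu/n)K_j$, for all such $h$ and all $j\leq n$. This then holds for $j>n$ too, since these $j$ give no new $h$.

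Let the block $I_n$ have $\nu\ell$ elements, and let $(f_i)_{i\in I_n}$ be the list $\phi_1,\dots,\phi_\ell$ repeated $\nu$ times. For $g\in\bigcup_j\cK_j$, let $(\alpha_i(g))_{i\in I_n}$ be the list of coordinates of $(g_n-g_{n-1})/\nu$, repeated $\nu$ times. Thus, for $i\in I_n$, the number $\alpha_i(g)$ depends linearly on $g_n-g_{n-1}$ and takes finitely many values. Define
\[q_j(y)=\max\Big\{\max_{i\leq N_j}|y_i|,\ \sup_{g\in\cK_j}\sup_I\Big|\sum_{i\in I}\alpha_i(g)y_i\Big|\Big\},\]
where $I$ runs over the intervals of $\N$. This is a system.

For $g\in\cK_j$, put $s_i(g)=\sum_{i'\leq i}\alpha_{i'}(g)f_{i'}$. If $i\in I_n$, then $s_i(g)$ is a convex combination of $g_{n-1}$ and $g_n$ plus an element of $\frac1nK_j$. Therefore $s_i(g)\in2K_j$, and for each $x\in X$ we have $s_i(g)(x)\to g_\infty(x)$ uniformly in $g\in\cK_j$. It follows that the series $Jx=\sum_if_i(x)e_i$ converges in $E(q)$ and that
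\[p_j(x)\leq q_j(Jx)\leq\max\Big\{4p_j(x),\ \max_{i\leq N_j}|f_i(x)|\Big\}.\]
So $J$ is an isomorphic embedding.

\smallskip\noindent\emph{Step 4: the tail estimates.}
Let $F$ be good, write $j=m_0$ and $m=m_d$, and fix $g\in\cK_j$. By (b), for each $n\geq m$ we can write
\[g_n-g_\infty=\sum_a2^{-m_a}h_{a,n}\quad\text{with }h_{a,n}\in8K_{k_a}\cap O_n^{k_a}.\]
Put $u_a=-h_{a,m}/16$ and $z_{a,n}=u_a+h_{a,n}/16$. These belong to $K_{k_a}$, and $(z_{a,n})_a\in D(F,g_n-g_m)$. By (d), there is $(v_{a,n})_a\in D(F,g_n-g_m)$ with
\[v_{a,n}\in\Gamma_n^{k_a}\quad\text{and}\quad v_{a,n}-u_a\in\tfrac12O_n^{k_a}+\tfrac1{16}O_n^{k_a}\subseteq O_n^{k_a}.\]
For $1\leq n<m$, use (c) to choose $v_{a,n}\in\Gamma_n^{k_a}$ with $v_{a,n}-u_a\in O_n^{k_a}$, and set $v_{a,0}=0$. Then $v_a=(v_{a,n})_n$ belongs to $\cK_{k_a}$, and
\[g_n-g_{n-1}=16\sum_a2^{-m_a}(v_{a,n}-v_{a,n-1})\quad\text{for all }n>m.\]
Consequently, $\alpha_i(g)=16\sum_a2^{-m_a}\alpha_i(v_a)$ for all $i>N_m$. If $y$ vanishes on the first $m$ blocks, then $\max_{i\leq N_j}|y_i|=0$ and, for each interval $I$,
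\[\Big|\sum_{i\in I}\alpha_i(g)y_i\Big|\leq16\sum_a2^{-m_a}q_{k_a}(y).\]
Taking the supremum over $g$ and $I$ gives \eqref{EqTail}.
\end{proof}

Combining Proposition \ref{PropEmbed} with Lemma \ref{LemmaNormal}, we obtain:

\begin{cor}\label{CorSystem}
If $1\leq\xi<\omega_1$ and $0<\mu(X)\leq\xi$, then $X\hookrightarrow E(q)$ for some $\xi$-system $(q,r)$.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{ThmBasis}]
Apply Corollary \ref{CorSystem} with $\xi=\mu(X)$ and let $Y=E(q)$. By \eqref{EqMono} and \eqref{EqSystemIndex}, $\mu(Y)=\xi$. So $Y$ is Montel by Proposition \ref{PropIndex}.
\end{proof}

\section{Universality for Montel spaces}\label{SecUniv}

\subsection{Weighted tree sums}
Let $\emptyset\neq\Sigma\subseteq\N^\N$. A family of systems $(q^\sigma)_{\sigma\in\Sigma}$ is \emph{coherent} if, whenever $\sigma|n=\tau|n$, the systems $q^\sigma$ and $q^\tau$ have the same first $n$ blocks and $q_k^\sigma(y)\leq2q_k^\tau(y)$ for all $k\leq n$ and all $y$ supported on these blocks. Given such a family, let $T_\Sigma$ be the tree of initial segments of elements of $\Sigma$. For $t=\sigma|n$ with $n\geq1$, let $I_t$ be the $n$th block of $q^\sigma$ and let $w(t)$ be the largest entry of $t$. Put
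\[\Lambda=\{(t,i)\mid\emptyset\neq t\in T_\Sigma,\ i\in I_t\}.\]
For $z\in c_{00}(\Lambda)$ and $\sigma\in\Sigma$, define $z^\sigma\in c_{00}$ by $z^\sigma_i=z(\sigma|n,i)$ for $i\in I_{\sigma|n}$. Let
\begin{equation}\label{EqNorm}
\|z\|_k=\sup\big\{w(\sigma|l)^k\,q_l^\sigma(Q_lz^\sigma)\mid\sigma\in\Sigma,\ 1\leq l\leq k\big\},
\end{equation}
where $Q_l$ refers to the blocks of $q^\sigma$.

The unit vector at $(t,i)$ contributes to \eqref{EqNorm} only when $\sigma$ extends $t$ and $l\leq|t|$. So the supremum is finite by coherence. The pseudonorms $\|\cdot\|_k$ increase with $k$, and $|z(t,i)|\leq\|z\|_{|t|}$. The completion $Z$ of $c_{00}(\Lambda)$ is the \emph{weighted tree sum} of the family. If $S\subseteq T_\Sigma$ is a finite tree, $P_S$ denotes the finite rank projection onto the coordinates $(t,i)$ with $t\in S$.

\begin{lemma}\label{LemmaTree}
\leavevmode
\begin{enumerate}
\item Suitably ordered, the unit vectors form a basis of $Z$. Moreover, $\|z-P_Sz\|_k\leq\|z\|_k$ for all $k$ and all finite trees $S\subseteq T_\Sigma$.
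\item For $\sigma\in\Sigma$, the closed span of the unit vectors along $\sigma$ is isomorphic to $E(q^\sigma)$. The map $z\mapsto z^\sigma$ extends continuously to $Z\to E(q^\sigma)$, and \eqref{EqNorm} holds on $Z$.
\item Let $l\leq j<k$ and $i\leq k$. If $z^\sigma$ vanishes on the first $i-1$ blocks of $q^\sigma$, then
\[w(\sigma|l)^j\,q_l^\sigma(Q_lz^\sigma)\leq\frac{\|z\|_k}{\sigma(i)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate $\Lambda$ so that $(t,i)$ precedes $(t',i')$ whenever $t'$ properly extends $t$, or $t=t'$ and $i<i'$. The initial projections for this order, as well as the maps $\mathrm{Id}-P_S$, act on each $z^\sigma$ as restrictions to intervals. Hence they do not increase any $\|\cdot\|_k$.

(2) For every $z$, the number $\|z\|_k$ dominates $q_k^\sigma(Q_kz^\sigma)$ and all coordinates of $z^\sigma$ in the first $k$ blocks. So $q_k^\sigma(z^\sigma)\leq C\|z\|_k$, with $C$ depending only on $\sigma$ and $k$. This gives the extension, and \eqref{EqNorm} persists by density. Now let $z$ be supported along $\sigma$, and let $\tau\neq\sigma$ in $\Sigma$ agree with $\sigma$ up to length exactly $n$. Then $z^\tau$ is the restriction of $z^\sigma$ to the first $n$ blocks. We have $Q_lz^\tau=0$ for $l>n$, while coherence applies for $l\leq n$. Therefore $\|z\|_k\leq2w(\sigma|k)^kq_k^\sigma(z^\sigma)$.

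(3) Let $l'=\max\{l,i\}\leq k$. Then $Q_lz^\sigma=Q_{l'}z^\sigma$, so the left-hand side is at most $w(\sigma|l')^{k-1}q_{l'}^\sigma(Q_{l'}z^\sigma)\leq\|z\|_k/w(\sigma|l')$. Finally, $w(\sigma|l')\geq\sigma(i)$.
\end{proof}

\subsection{Spaces containing all Montel spaces}
Our first application uses the same system on every branch.

\begin{theorem}\label{ThmReduction}
There is a Borel map $\varphi\colon\Tr\to\SF$ such that $\varphi(T)$ is a Montel space with a basis if $T$ is well founded, and $\varphi(T)$ is universal otherwise.
\end{theorem}

\begin{proof}
By Proposition \ref{PropEmbed}, there is a system $q$ with $C(\R)\hookrightarrow E(q)$. Let $Z$ be the weighted tree sum with $\Sigma=\N^\N$ and $q^\sigma=q$ for all $\sigma$, and identify $Z$ with a subspace of $C(\R)$. Let $\varphi(T)$ be the closed span of the unit vectors at the coordinates $(t,i)$ with $t\in T$. An open set $O$ meets $\varphi(T)$ if and only if $T$ contains the nodes supporting some vector of $O\cap c_{00}(\Lambda)$. This is an open condition on $T$, so $\varphi$ is Borel. By Lemma \ref{LemmaTree}, $\varphi(T)$ has a basis, and it contains $E(q)$ if $T$ has a branch.

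Let $T$ be well founded and let $B\subseteq\varphi(T)$ be bounded, say $\|z\|_k\leq M_k$ for all $z\in B$ and $k\in\N$, where $M_k>0$. Fix $j\in\N$ and $\eps>0$, and put $b_i=M_{i+j}/\eps$. The tree
\[S=\{t\in T\mid t(i)\leq b_i\text{ for all }i\leq|t|\}\]
is finite by König's lemma. Let $z\in B$ and $z'=z-P_Sz$, so that $z'$ is supported on the nodes of $T\setminus S$. Fix $\sigma\in\N^\N$. If $\sigma(i)\leq b_i$ for all $i$, then $(z')^\sigma=0$. Otherwise, let $i$ be least with $\sigma(i)>b_i$. Then $(z')^\sigma$ vanishes on the first $i-1$ blocks, and Lemma \ref{LemmaTree}(3) with $k=i+j$ gives
\[w(\sigma|l)^jq_l(Q_l(z')^\sigma)\leq M_{i+j}/b_i=\eps\quad\text{for all }l\leq j.\]
Hence $\|z-P_Sz\|_j\leq\eps$ for all $z\in B$. As $P_S(B)$ is a bounded subset of a finite dimensional space, $B$ is totally bounded. So $\varphi(T)$ is Montel.
\end{proof}

Thus every subset of $\SF$ which includes the Montel spaces with a basis and has no universal member is $\Pi^1_1$-hard. For $\Mon$, this is the hardness assertion of \cite[Theorem 4.28]{BCF}.

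\begin{cor}\label{CorBourgain}
Let $A\subseteq\SF$ be analytic, and suppose that each Montel space with a basis embeds into some member of $A$. Then $A$ has a universal member. In particular, a separable Fréchet space containing all Montel spaces with a basis contains all separable Fréchet spaces.
\end{cor}

\begin{proof}
The set $\{T\in\Tr\mid\exists X\in A,\ \varphi(T)\hookrightarrow X\}$ is analytic and includes $\WF$. As $\WF$ is not analytic, this set has an ill-founded element.
\end{proof}

\subsection{Spaces of bounded index}
We now turn to the existence of universal spaces at each level of the index.

\begin{theorem}\label{ThmUniversal}
Let $1\leq\xi<\omega_1$. There is a Montel space $Z_\xi$ with a basis and $\mu(Z_\xi)=\xi+1$ which contains every Montel space of index at most $\xi$. No space of index at most $\xi$ has this last property.
\end{theorem}

We separate the construction from the proof of its optimality.

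\begin{prop}\label{PropExist}
There is a space $Z$ with a basis and $\mu(Z)\leq\xi+1$ which contains $E(q)$ for every $\xi$-system $(q,r)$.
\end{prop}

\begin{proof}
We begin by coding $\xi$-systems by elements of $\N^\N$. For each $N$, fix a countable family of pseudonorms on $\R^N$ with the following property: each pseudonorm $p$ whose kernel is spanned by unit vectors satisfies $\pi\leq p\leq2\pi$ for some $\pi$ in the family. Maxima of the absolute values of finitely many rational functionals will do. The restrictions of the pseudonorms of a system have such kernels. Given a $\xi$-system $(q,r)$ and $n\in\N$, record:
\begin{itemize}
\item the integer $N_n$;
\item approximations $\pi$ as above of $q_1,\dots,q_n$ on $\R^{N_n}$;
\item the restriction of $r$ to the sets $F$ with $m_d\leq n$.
\end{itemize}
There are only countably many possible records. Number them, and let $\sigma(n)$ be the number of the $n$th record of $(q,r)$. Two $\xi$-systems with the same code $\sigma$ have equivalent pseudonorms, so they define the same space. Let $\Sigma$ be the set of codes, and choose a $\xi$-system $(q^\sigma,r^\sigma)$ with code $\sigma$ for each $\sigma\in\Sigma$. This family is coherent. Its weighted tree sum $Z$ has a basis and contains all the required spaces by Lemma \ref{LemmaTree}.

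To estimate $\mu(Z)$, we define a ranking $R$. Let $R(F)=\xi+1$ if $d=0$. If $d\geq1$, write $F^-=F\setminus\{m_d\}$ and put
\begin{align*}
\Sigma_F&=\{\sigma\in\Sigma\mid\sigma(i)\leq m_a\text{ whenever }1\leq a\leq d\text{ and }i\leq k_a\},\\
R(F)&=\max\{r^\sigma(F^-)\mid\sigma\in\Sigma_F\}.
\end{align*}
The ordinal $r^\sigma(F^-)$ is determined by $\sigma(m_{d-1})$, which is at most $m_d$ for $\sigma\in\Sigma_F$. So this is a maximum of finitely many ordinals, each at most $\xi$. If $d\geq1$ and $\sigma\in\Sigma_{F\cat m}\subseteq\Sigma_F$, then either $r^\sigma(F)=0$ or $r^\sigma(F)<r^\sigma(F^-)\leq R(F)$. Hence $R$ is a $(\xi+1)$-ranking.

Suppose $R(F)=0$, write $j=m_0$, and consider the finite tree
\[S=\{t\in T_\Sigma\mid|t|\leq k_d\text{ and all entries of $t$ are at most }m_d\}.\]
By Lemmas \ref{LemmaUpper} and \ref{LemmaTree}(1), it suffices to show that $\|z\|_j\leq32$ for each $z\in B_F$ with $P_Sz=0$. Fix such a $z$, together with $\sigma\in\Sigma$ and $l\leq j$.

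If $\sigma\notin\Sigma_F$, let $i$ be least such that $i\leq k_a$ and $\sigma(i)>m_a$ for some $a$. By minimality, $\sigma(i')\leq m_d$ for $i'<i$. So $\sigma|(i-1)\in S$, and $z^\sigma$ vanishes on the first $i-1$ blocks. Lemma \ref{LemmaTree}(3) with $k=k_a$ gives
\[w(\sigma|l)^jq_l^\sigma(Q_lz^\sigma)\leq\|z\|_{k_a}/\sigma(i)\leq1.\]

If $\sigma\in\Sigma_F$, then $\sigma|k_d\in S$, so $z^\sigma$ vanishes on the first $k_d$ blocks. In particular, $Q_kz^\sigma=z^\sigma$ for $k\leq k_d$. As $r^\sigma(F^-)=0$, the tail estimate at $F^-$ applies and gives
\[w(\sigma|l)^jq_l^\sigma(z^\sigma)\leq16\sum_{a=1}^{d-1}2^{-m_a}w(\sigma|k_a)^{k_a}q_{k_a}^\sigma(z^\sigma)\leq16\sum_{a=1}^{d-1}2^{-m_a}\|z\|_{k_a}\leq32.\]
This proves that $\|z\|_j\leq32$.
\end{proof}

\begin{prop}\label{PropDiag}
If $1\leq\xi<\omega_1$ and $\mu(Z)\leq\xi$, then there is a Köthe sequence space $X$ with $\mu(X)\leq\xi$ which does not embed into $Z$.
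\end{prop}

\begin{proof}
Let $\cV$ be a countable base of neighborhoods of $Z$ which contains $Z$ and is closed under finite intersections and positive integer multiples. Enumerate $\cV^3$ as $(W^i,U^i,V^i)_i$ and put $A_{i,m}=W^i\cap2^mU^i$. For $0<\alpha\leq\xi$ and $m\in\N$, let
\[\alpha[m]=\max\{\rho(A_{i,m},V^i)\mid i\leq m,\ \rho(A_{i,m},V^i)<\alpha\},\]
so that $\alpha[m]<\alpha$. Choose $n(m)\in\N$ so large that it serves as the integer in the definition of smallness for all $i\leq m$ such that $A_{i,m}$ is $V^i$-small.

We label certain finite subsets of $\N$ by ordinals. Set $\eta(\emptyset)=\xi$. If $\eta(t)>0$, set $\eta(t\cat m)=\eta(t)[m]$ for all $m>\max t$. Call $u$ a \emph{leaf} if $\eta(u)=0$. Every labelled set is an initial segment of a leaf. For a leaf $u$, let $u\langle k\rangle$ be the least element of $u\cap[k,\infty)$, or $\max u$ if this intersection is empty. This number is nondecreasing in $k$. Consider the pairs $(u,b)$, where $u$ is a leaf and $1\leq b\leq n(\max u)$. Let $X$ be the completion of the finitely supported functions on these pairs under the norms
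\[p_k(x)=\max_{u,b}\,u\langle k\rangle^{k-1}|x(u,b)|.\]

Let us check that $\mu(X)\leq\xi$. For $F\in\Fin$, let $L_F$ be the set of leaves $u$ such that $u\langle k_a\rangle\leq m_a$ for $a=1,\dots,d$, and put
\[r(F)=\max\{\eta(u\cap[1,m_d])\mid u\in L_F\}.\]
On singletons, $r$ equals $\xi$. If $u\in L_{F\cat m}\subseteq L_F$, then $u\langle m_d+1\rangle\leq m$. So either $u\subseteq[1,m_d]$ or $u$ meets $(m_d,m]$. In the first case $\eta(u\cap[1,m])=0$, and in the second $\eta(u\cap[1,m])<\eta(u\cap[1,m_d])\leq r(F)$. Thus $r$ is a $\xi$-ranking. If $r(F)=0$, all members of $L_F$ are subsets of $[1,m_d]$, so $L_F$ is finite. If $u\notin L_F$, choose $a$ with $u\langle k_a\rangle>m_a$. Then, for $x\in B_F$,
\[u\langle m_0\rangle^{m_0-1}|x(u,b)|\leq p_{k_a}(x)/u\langle k_a\rangle\leq1.\]
Lemma \ref{LemmaUpper} now gives $\mu(X)\leq\xi$.

Suppose that $X$ is a subspace of $Z$. Choose $V\in\cV$ with $V\cap X\subseteq\{p_1<1\}$, so that no difference of two distinct unit vectors lies in $V$. Let $E_t$ be the set of unit vectors at the pairs $(u,b)$ with $u$ extending $t$. Consider the labelled sets $t$ with $\eta(t)>0$ for which there is $W\in\cV$ satisfying
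\[E_t\subseteq W\quad\text{and}\quad\rho(W,V)\leq\eta(t).\]
The empty set is one of them, with $W=Z$. Take such a $t$ with $\eta(t)$ minimal, and a witness $U\in\cV$ for $\rho(W,V)\leq\eta(t)$. Say $(W,U,V)=(W^i,U^i,V^i)$.

There are $k$ and $c$ with $\{x\in X\mid p_k(x)\leq1\}\subseteq cU$. Choose $m>\max\{i,k,\max t\}$ such that $cm^{k-1}\leq2^m$. Each leaf $u$ extending $t\cat m$ satisfies $u\langle k\rangle\leq m$, so $E_{t\cat m}\subseteq A_{i,m}$. Moreover, $\rho(A_{i,m},V)<\eta(t)$, and therefore $\rho(A_{i,m},V)\leq\eta(t)[m]=\eta(t\cat m)$. The minimality of $\eta(t)$ forces $\eta(t\cat m)=0$. So $A_{i,m}$ is $V$-small and contains the $n(m)$ unit vectors of the leaf $t\cat m$. This contradicts the choice of $n(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUniversal}]
Let $Z_\xi$ be the space given by Proposition \ref{PropExist}. It is Montel by Proposition \ref{PropIndex}, and it contains all spaces of index at most $\xi$ by Corollary \ref{CorSystem}. Proposition \ref{PropDiag} proves the last assertion of the theorem, and in particular that $\mu(Z_\xi)=\xi+1$.
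\end{proof}

\begin{cor}
There is a Montel space with a basis, of index $2$, which contains every Schwartz Fréchet space.\qed
\end{cor}

\subsection{Strong boundedness}
We can now say exactly when a class of Montel spaces fits inside a Montel space.

\begin{theorem}\label{ThmSB}
For a class $\mathcal C$ of Montel spaces, the following are equivalent.
\begin{enumerate}
\item Some Montel space contains every member of $\mathcal C$.
\item Some Montel space with a basis contains every member of $\mathcal C$.
\item $\sup_{X\in\mathcal C}\mu(X)<\omega_1$.
\item There is an analytic set $A\subseteq\Mon$ such that each member of $\mathcal C$ is isomorphic to a member of $A$.
\end{enumerate}
In particular, $\Mon$ is strongly bounded.
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial, (1)$\Rightarrow$(3) follows from \eqref{EqMono} and Proposition \ref{PropIndex}(1), and (3)$\Rightarrow$(2) is Theorem \ref{ThmUniversal}. Proposition \ref{PropIndex} gives (3)$\Leftrightarrow$(4).
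\end{proof}

Since each Montel space embeds into $Z_\xi$ for all large $\xi$, Corollary \ref{CorBourgain} also yields a test for universality.

\begin{cor}
A separable Fréchet space is universal if and only if it contains $Z_\xi$ for uncountably many $\xi$.\qed
\end{cor}

\section{Open problems}

Dodos \cite{Do} proved that an analytic family of separable Banach spaces, none of which contains $C[0,1]$, embeds into one separable Banach space with the same property. Theorem \ref{ThmSB} gives the Fréchet analogue for families of Montel spaces. We have not proved it in general.

\begin{problem}
Is the class of non-universal separable Fréchet spaces strongly bounded?
\end{problem}

Our proof of Proposition \ref{PropIndex}(2) gives only upper bounds for the complexity of the levels of the index.

\begin{problem}
What is the exact Borel class of $\{X\mid\mu(X)\leq\xi\}$, for a natural Polish topology on $\SF$?
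\end{problem}

\begin{thebibliography}{BCF25}

\bibitem[AD07]{AD} S. A. Argyros and P. Dodos, \emph{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. 209 (2007), 666--748.

\bibitem[Bel80a]{Be1} S. F. Bellenot, \emph{Each Schwartz Fréchet space is a subspace of a Schwartz Fréchet space with an unconditional basis}, Compositio Math. 42 (1980), 273--278.

\bibitem[Bel80b]{Be2} S. F. Bellenot, \emph{Basic sequences in non-Schwartz Fréchet spaces}, Trans. Amer. Math. Soc. 258 (1980), 199--216.

\bibitem[Bos02]{Bos} B. Bossard, \emph{A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces}, Fund. Math. 172 (2002), 117--152.

\bibitem[Bou80]{Bou} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980), 241--246.

\bibitem[BCF25]{BCF} B. M. Braga, W. Corrêa and V. Ferenczi, \emph{Descriptive set theory of separable Fréchet spaces}, arXiv:2508.09368 (2025).

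\bibitem[Cau13]{Ca} R. Causey, \emph{Estimation of the Szlenk index of Banach spaces via Schreier spaces}, Studia Math. 216 (2013), 149--178.

\bibitem[DD93]{DD} S. Dierolf and P. Domański, \emph{Factorization of Montel operators}, Studia Math. 107 (1993), 15--32.

\bibitem[Dod09]{Do} P. Dodos, \emph{On classes of Banach spaces admitting ``small'' universal spaces}, Trans. Amer. Math. Soc. 361 (2009), 6407--6428.

\bibitem[DF07]{DF} P. Dodos and V. Ferenczi, \emph{Some strongly bounded classes of Banach spaces}, Fund. Math. 193 (2007), 171--179.

\bibitem[Jar81]{Ja} H. Jarchow, \emph{Locally Convex Spaces}, Teubner, Stuttgart, 1981.

\bibitem[Kec95]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem[KK66]{KK} T. Komura and Y. Komura, \emph{Über die Einbettung der nuklearen Räume in $(s)^A$}, Math. Ann. 162 (1966), 284--288.

\bibitem[MO48]{MO} S. Mazur and W. Orlicz, \emph{Sur les espaces métriques linéaires (I)}, Studia Math. 10 (1948), 184--208.

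\bibitem[Mos75]{Mo} V. B. Moscatelli, \emph{Sur les espaces de Schwartz et ultranucléaires universels}, C. R. Acad. Sci. Paris 280 (1975).

\bibitem[OSZ07]{OSZ} E. Odell, Th. Schlumprecht and A. Zsák, \emph{Banach spaces of bounded Szlenk index}, Studia Math. 183 (2007), 63--97.

\bibitem[Pe\l71]{Pe} A. Pełczyński, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem[Sch75]{Sc} G. Schechtman, \emph{On Pełczyński's paper ``Universal bases''}, Israel J. Math. 22 (1975), 181--184.

\bibitem[Szl68]{Sz} W. Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. 30 (1968), 53--61.

\bibitem[Zip88]{Zi} M. Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. 310 (1988), 371--379.

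\end{thebibliography}

\end{document}
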